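\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Harnack's problem for $T$-hypersurfaces]{Harnack's problem for $T$-hypersurfaces in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among the real hypersurfaces of degree $m$ in $\C P^n$ obtained by combinatorial patchworking, the largest $p$-th Betti number of the real part grows like $T\zeta_{p,n}\,m^n$. We prove that $T\zeta_{0,n}\sim 2^{n-1}/n!$ as $n\to\infty$. Thus the upper bound of Itenberg and Shustin for the number of connected components is asymptotically sharp, and arbitrary triangulations give about $2^{n-1}$ times as many components as primitive ones. For all $0\le p\le (n-1)/2$ we show that $T\zeta_{p,n}$ lies between $c^{p+1}(2p+2)^n/n!$ and $2^{-p-1}(2p+2)^n/n!$, where $c>0$ is an absolute constant. We also show that $T\zeta_{p,n}$ is exponentially small when $p/n$ stays away from $[1/3,2/3]$. The lower bounds come from explicit convex triangulations in which almost every integer point is a vertex whose neighbours all have even coordinates.
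\end{abstract}

\maketitle

\specialsection*{Introduction}

Let $X_m^n$ be a nonsingular real algebraic hypersurface of degree $m$ in $\C P^n$, and let $b_p(\R X_m^n)$ be the Betti numbers of its real part, with coefficients in $\Z/2$. How large these numbers can be is one of the questions contained in Hilbert's sixteenth problem. Harnack answered it for $n=2$. Bihan \cite{Bi} studied its asymptotic form, which asks for the constants
$$\zeta_{p,n}=\lim_{m\to\infty}\frac{\max b_p(\R X_m^n)}{m^n},\qquad
\delta_{p,n}=\lim_{k\to\infty}\frac{\max b_p(\R Y_{2k}^n)}{k^n},$$
where $Y_{2k}^n$ is a real double covering of $\C P^n$ branched along some $X^n_{2k}$. Brugall\'e \cite{Br} found $\delta_{0,2}$ and $\delta_{1,2}$, but already $\zeta_{0,3}$ is unknown.

The most widely used source of examples is Viro's \emph{combinatorial patchworking} \cite{Vi}. It associates a real hypersurface, called a \emph{$T$-hypersurface}, with a convex triangulation of the Newton simplex and a choice of signs at the vertices. To measure the reach of this method, Bihan introduced the constants $T\zeta_{p,n}$ and $T\delta_{p,n}$, defined as above with the maxima restricted to $T$-hypersurfaces. These constants are the subject of this paper. We do not obtain new bounds for the unrestricted constants.

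For \emph{primitive} triangulations, whose simplices all have volume $1/n!$, the answer is given by the Hodge numbers. One has $h^{p,n-1-p}(X_m^n)=a_{p,n}m^n+O(m^{n-1})$, where
$$a_{p,n}=\vol\{x\in[0,1]^n:\ p\le x_1+\dots+x_n\le p+1\};$$
in particular $a_{0,n}=1/n!$. Itenberg and Viro \cite{IV} proved that the largest $p$-th Betti number of a primitive $T$-hypersurface is $a_{p,n}m^n+O(m^{n-1})$, and Renaudineau and Shaw \cite{RS} established the corresponding upper bound in every degree.

Much less is known for arbitrary triangulations. Itenberg \cite{It} showed that the Betti numbers of $T$-surfaces can exceed the Hodge numbers. Itenberg and Shustin \cite{IS} proved that
$$T\zeta_{0,n}\le \frac{2^{n-1}}{n!},$$
and this inequality is used in \cite{IS,Bi} to show that some real hypersurfaces are not $T$-hypersurfaces. In the other direction, Arnal's recursion \cite{Ar} gives $T\zeta_{0,n}\ge T\zeta_{0,n-1}/n$. Together with the estimate $T\zeta_{0,3}\ge 1/4$ recalled in \cite{Bi}, it yields $T\zeta_{0,n}\ge \frac32\cdot\frac1{n!}$ for $n\geq 3$. We know of no earlier lower bound exceeding a fixed multiple of $1/n!$. Recently Demory \cite{De} studied triangulations all of whose vertices are even, and found that they too give at most $m^n/n!+O(m^{n-1})$ components.

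We show that the upper end of this exponential gap is the correct one (Theorem \ref{main}): as $n\to\infty$,
$$T\zeta_{0,n}\sim\frac{2^{n-1}}{n!},\qquad T\delta_{0,n}\sim\frac{2^{2n-1}}{n!}.$$

We then treat all the Betti numbers. By Poincar\'e duality it is enough to consider $0\le p\le (n-1)/2$. In this whole range we obtain, with an absolute constant $c>0$, the inequalities (Theorem \ref{allp})
$$c^{p+1}\,\frac{(2p+2)^n}{n!}\ \le\ T\zeta_{p,n}\ \le\ 2^{-(p+1)}\,\frac{(2p+2)^n}{n!}.$$
They determine the order of magnitude of $T\zeta_{p,n}$ for each fixed $p$. In terms of Hodge numbers, we get (Corollary \ref{hodge})
$$c^{p+1}\,2^n\ \le\ \frac{T\zeta_{p,n}}{a_{p,n}}\ \le\ (p+1)\,2^{n-1-p}.$$
So giving up primitivity gains a factor $(2+o(1))^n$ exactly when $p=o(n)$. Finally, we prove that the homology of a $T$-hypersurface is essentially confined to the middle third of the degrees (Theorem \ref{upper}):
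$$T\zeta_{p,n}\le \exp\Big(-\frac{3(n-3p-4)^2}{8n}\Big)\qquad\text{if } 3p+4\le n.$$

The lower bounds start from a simple observation. Suppose that all the neighbours of a negative interior vertex are positive and have even coordinates, as happens for Motzkin's polynomial. Then this vertex produces a sphere in at least half of the $2^n$ orthants. The difficulty is to put almost all integer points in this position at once, although only one integer point in $2^n$ is even. There is room for this in high dimension, where a subdivision can have many more cells than vertices. We give an explicit convex subdivision with even vertices, and a set containing almost all the integer points, such that no cell contains two points of the set.

There are three sections. The first recalls combinatorial patchworking and sets up a local count of homology classes. The second contains the construction. The third proves the upper bounds and deduces the asymptotic results.

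\section{Combinatorial patchworking}

All polytopes are convex and have integer vertices. A point of $(2\Z)^n$ is called \emph{even}. We write $T_m^n=\{x\in\R^n:\ x_i\ge0,\ \sum x_i\le m\}$, and $\tilde b_p$ denotes a reduced Betti number with coefficients in $\Z/2$.

\subsection{Convex subdivisions}

Let $A\subset\Z^n$ be a finite set with convex hull $P$, and let $\nu:A\to\R$. For each affine function $\ell$ with $\ell\le\nu$ on $A$, the convex hull of the points of $A$ where $\ell=\nu$ is called a \emph{cell}. Cells are closed and may have any dimension. They form the \emph{convex subdivision} of $P$ defined by $\nu$. For instance, if finitely many hyperplanes cut $P$ into polytopes with integer vertices, then this subdivision is convex: take for $\nu$ the sum of the distances to the hyperplanes.

Let $\bar\nu$ be the largest convex function on $P$ with $\bar\nu\le\nu$ on $A$. The subdivision does not change if we discard the points where $\nu>\bar\nu$, or add integer points of $P$ at height $\bar\nu$. Suppose that $\nu=\bar\nu$ on $A$, and let $\nu':A\to\R$. For small $\eta>0$, the subdivision defined by $\nu+\eta\nu'$ is obtained by subdividing each cell $F$ according to the restriction of $\nu'$ to $A\cap F$; see \cite[Section 2.3]{DRS}. We call this \emph{refining by $\nu'$}. The points at which this restriction is minimal span a cell of the refinement. Refining by a generic function gives a triangulation.

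\begin{lem}\label{insert}
Let $\mathcal S$ be a convex subdivision. For some cells $F$ of positive dimension, let $B_F$ be a polytope of the same dimension contained in the relative interior of $F$, equipped with a convex triangulation. Then $\mathcal S$ is refined by a convex triangulation which contains all the given triangulations.
\end{lem}

\begin{proof}
Let $A$ consist of the vertices of $\mathcal S$ and those of the given triangulations. Refine first by the function equal to $-\dim F$ on $A\cap B_F$ and to $0$ at the vertices of $\mathcal S$. Its minimum on $A\cap F$ is attained exactly on $A\cap B_F$, so each $B_F$ becomes a cell. The $B_F$ are pairwise disjoint, so we may next refine by a function which defines the given triangulation on each of them. Finally, refine by a generic function.
\end{proof}

\subsection{$T$-hypersurfaces}

A \emph{signed triangulation} of an $n$-dimensional polytope $P\subset\R^n$ is a convex triangulation $\tau$ together with a sign $s(v)=\pm1$ at each vertex. For $\e\in\{\pm1\}^n$, the sign of $v$ \emph{in the orthant $\e$} is
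$$s_\e(v)=s(v)\,\e^v=s(v)\,\e_1^{v_1}\cdots\e_n^{v_n}.$$
An even vertex has the same sign in all orthants. Extend $s_\e$ to $P$ so that it is affine on each simplex, and put
$$P_\e^{\pm}=\{\pm s_\e\ge0\},\qquad \Gamma_\e=\{s_\e=0\}.$$
Let $K_\e^\pm$ be the complex formed by the simplices all of whose vertices have sign $\pm$ in the orthant $\e$. It is a deformation retract of $P_\e^\pm$.

Now let $P=T_m^n$, and let $\nu$ be an integer-valued function on the vertices of $\tau$ which defines $\tau$. The associated \emph{$T$-polynomial} is $f_t(z)=\sum_v s(v)t^{\nu(v)}z^v$. We identify $\R P^n$ with $2^n$ copies of $T_m^n$, one for each orthant, glued along their boundaries.

\begin{thm}[Viro \cite{Vi}; see also {\cite[Chapter 11]{GKZ}}]\label{viro}
For small $t>0$, the polynomial $f_t$ defines a nonsingular real hypersurface $X$ of degree $m$. There is a homeomorphism of $\R P^n$, preserving the orthants, which sends $\R X$ to the union of the $\Gamma_\e$. In the open orthant $\e$ it identifies $\{\pm f_t\ge0\}$ with $P_\e^\pm\setminus\partial P$.
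\end{thm}

Below, the constants implied in $O(m^{n-1})$ depend only on $n$.

\begin{prop}\label{formula}
For every $p\ge0$,
$$b_p(\R X)=\sum_\e\big(\tilde b_p(K_\e^+)+\tilde b_p(K_\e^-)\big)+O(m^{n-1}).$$
\end{prop}

\begin{proof}
The boundary of $T_m^n$ contains $O(m^{n-1})$ simplices. The $\Gamma_\e$ are therefore glued along subcomplexes with $O(m^{n-1})$ cells, and $b_p(\R X)=\sum_\e\tilde b_p(\Gamma_\e)+O(m^{n-1})$. Since $T_m^n$ is contractible, the Mayer--Vietoris sequence gives $\tilde b_p(\Gamma_\e)=\tilde b_p(P_\e^+)+\tilde b_p(P_\e^-)$.
\end{proof}

\subsection{Isolated simplices}\label{isolated}

Let $\tau$ be a signed triangulation of an $n$-dimensional polytope $P$. A simplex is \emph{isolated in the orthant $\e$} if it is a maximal simplex of $K_\e^-$ and is not contained in $\partial P$. Let $Z_{p,\e}(\tau)$ be the space of reduced $p$-cycles modulo $2$ made of such simplices, and put
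$$z_p(\tau)=\sum_\e\dim Z_{p,\e}(\tau).$$
An \emph{even map} is a map $x\mapsto Lx+w$ with $L\in GL_n(\Z)$ and $w$ even. The number $z_p$ has the following properties.

\begin{enumerate}
\item[(a)] One has $z_p(\tau)\le\sum_\e\tilde b_p(K_\e^-)$, because no maximal simplex occurs in a boundary.
\item[(b)] If $\tau$ contains signed triangulations $\tau_i$ of $n$-dimensional polytopes $P_i$ with disjoint interiors, then $z_p(\tau)\ge\sum z_p(\tau_i)$. Indeed, a simplex of $\tau_i$ not contained in $\partial P_i$ has the same star in $\tau_i$ and in $\tau$.
\item[(c)] The number $z_p$ is invariant under even maps. Indeed, $\e^{Lv+w}=(\e')^v$ for a bijection $\e\mapsto\e'$ of $\{\pm1\}^n$.
\end{enumerate}

\section{Construction}

\subsection{A subdivision with even vertices}

Fix integers $q\ge20$ and $r\ge q^2$, and put
$$n=q+r,\qquad M=2^{q+1}.$$
Let $D>2M$ be even. We work in the polytope
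$$B=T_M^q\times[0,D]^r,$$
whose points are written $(u,y)$. The vertices of $T_M^q$ are $o_0=0$ and $o_j=Me_j$, $1\le j\le q$. Let $\lambda_0(u),\dots,\lambda_q(u)$ be the barycentric coordinates of $u$, so that $\lambda_j(u)=u_j/M$ for $j\ge1$.

Label $q^2$ of the $r$ coordinates $y_t$ by the pairs $t=(i,l)$ with $1\le i,l\le q$. For $0\le j\le q$ define even integers
$$h_{j,t}=\begin{cases}2^l&\text{if } t=(j,l),\\ 0&\text{otherwise.}\end{cases}$$
In particular $h_{j,t}=0$ when $j=0$ or when $t$ is not labelled by a pair.

Let $A$ be the set of points $(o_j,y)$ with $0\le j\le q$ and $y$ an even point of $[0,D]^r$. All the points of $A$ are even. Put
$$\nu(o_j,y)=\sum_t\Big(y_t+h_{j,t}+\frac{2j}{q+1}\Big)^2 .$$
We call the convex subdivision of $B$ defined by $\nu$ the \emph{frame}. In the language of the Cayley trick \cite[Section 9.2]{DRS}, it corresponds to a mixed subdivision of $q+1$ cubical grids. The shifts $2j/(q+1)$ make the cells thin in the $y$ directions, and the shifts $h_{j,t}$ tilt them with respect to the integer lattice.

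For $0\le l\le q+1$ put $\Lambda_l(u)=\sum_{j<l}\lambda_j(u)$. An interior integer point $u$ of $T_M^q$ is \emph{balanced} if
$$\Big|\Lambda_l(u)-\frac{l}{q+1}\Big|\le\frac1{10}\qquad\text{for all } l.$$
A \emph{centre} is an integer point $(u,y)$ such that $u$ is balanced and $M\le y_t\le D-M$ for all $t$. Centres are interior to $B$. Finally, we introduce the affine functions
$$\phi_t(u,y)=y_t+\sum_j\lambda_j(u)\,h_{j,t}.$$

\begin{lem}\label{thin}
If two centres $w$ and $w'$ lie in the same cell of the frame, then $|\phi_t(w)-\phi_t(w')|<1/2$ for all $t$.
\end{lem}

\begin{proof}
Let the cell be given by the affine function $\ell(u,y)=\ell_0(u)+2\sum_t\xi_ty_t$. Call a point of $A$ \emph{active} if $\nu=\ell$ there. Put
$$x_{j,t}=\xi_t-h_{j,t}-\frac{2j}{q+1}.$$
For fixed $j$, the function $(\nu-\ell)(o_j,y)$ differs from $\sum_t(y_t-x_{j,t})^2$ by a constant. Hence the $t$-th coordinate of an active point over $o_j$ is an element of $[0,D]\cap2\Z$ nearest to $x_{j,t}$.

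Let $(u,y)$ be a centre in the cell. It is a convex combination of active points, in which the points over $o_j$ have total weight $\lambda_j(u)$. Fix $t$. The numbers $x_{0,t},\dots,x_{q,t}$ differ from one another by less than $M/2+2$. If one of them were negative, every active point would have $t$-th coordinate less than $M/2+3$, which contradicts $y_t\ge M$. In the same way, none of them exceeds $D$.

It follows that the $t$-th coordinate of an active point over $o_j$, increased by $h_{j,t}$, is an element of $2\Z$ nearest to $\xi_t-2j/(q+1)$. Write $\xi_t=2a-1+2\theta$ with $a\in\Z$ and $0\le\theta<1$, so that
$$\xi_t-\frac{2j}{q+1}=2a-1+2\Big(\theta-\frac j{q+1}\Big).$$
The nearest even integer is $2a$ if $j<(q+1)\theta$, it is $2a-2$ if $j>(q+1)\theta$, and it is one of these two in the case of equality. Therefore $\phi_t(u,y)=2a-2+2\Lambda$, where
$$\Lambda_{\lceil (q+1)\theta\rceil}(u)\le\Lambda\le\Lambda_{\lfloor (q+1)\theta\rfloor+1}(u).$$
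Since $u$ is balanced,
$$\theta-\frac1{10}\le\Lambda\le\theta+\frac1{q+1}+\frac1{10}.$$
So $\phi_t(u,y)$ lies in an interval which depends only on $\xi_t$, and whose length is $\frac25+\frac2{q+1}<\frac12$.
\end{proof}

\begin{lem}\label{separate}
No cell of the frame contains two distinct centres.
\end{lem}

\begin{proof}
Let $(u,y)$ and $(u',y')$ be centres in the same cell, and suppose that $u_i\ne u_i'$ for some $i$. Both $\lambda_i(u)$ and $\lambda_i(u')$ are within $1/5$ of $1/(q+1)$, so $|u_i-u_i'|\le 2M/5<2^q$. Thus $u_i-u_i'=2^eg$ with $g$ odd and $0\le e\le q-1$. For $t=(i,q-e)$ we get
$$\phi_t(u,y)-\phi_t(u',y')=y_t-y_t'+\frac{2^eg}{2^{q+1}}\,2^{q-e}=y_t-y'_t+\frac g2 .$$
This number has absolute value at least $1/2$, contrary to Lemma \ref{thin}. Hence $u=u'$. Lemma \ref{thin} now gives $|y_t-y_t'|<1/2$ for all $t$, so $y=y'$.
\end{proof}

\subsection{Counting the centres}

\begin{lem}\label{count}
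As $q\to\infty$, the number $N_q$ of balanced points satisfies
$$N_q=\big(1-O(q\,e^{-q/200})\big)\frac{M^q}{q!}.$$
\end{lem}

\begin{proof}
The map $u\mapsto(M\Lambda_1(u),\dots,M\Lambda_q(u))$ is a bijection from the interior integer points of $T_M^q$ to the integer sequences $0<U_1<\dots<U_q<M$. Draw $q$ independent uniform elements of $\{1,\dots,M\}$ and arrange them as $U_1\le\dots\le U_q$. Then $q!N_q/M^q$ is the probability that they are distinct, different from $M$, and satisfy $|U_l/M-l/(q+1)|\le1/10$ for all $l$.

The first two conditions fail with probability at most $q^2/M$. Suppose that the last one fails for some $l$. Then, for one of the two values $x=M(\frac l{q+1}\pm\frac1{10})$, the number of drawn elements not exceeding $x$ differs from its expectation by at least $q/10-2$. For $q\ge40$ this is at least $q/20$. By Hoeffding's inequality, each of these $2q$ events has probability at most $2e^{-q/200}$.
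\end{proof}

\begin{prop}\label{block}
The polytope $B$ has a signed triangulation $\tau$ with
$$z_0(\tau)\ge 2^{n-1}N_q\,(D-2M)^r-2^n .$$
\end{prop}

\begin{proof}
Add the centres to $A$ at height $\bar\nu$. Refine the frame by the function equal to $-1$ at the centres and to $0$ on $A$. By Lemma \ref{separate}, a centre is the only minimum of this function on any cell containing it. So every centre becomes a vertex. Refine further to a convex triangulation $\tau$. Each edge of $\tau$ lies in a cell of the frame, so no edge joins two centres. The neighbours of a centre therefore belong to $A$, and are even.

Give the sign $-$ to the centres and the sign $+$ to the other vertices. The latter are positive in every orthant. A centre $w$ is negative in the orthants $\e$ with $\e^w=1$, and there are at least $2^{n-1}$ of them. It is isolated in each of these orthants. There are at least $N_q(D-2M)^r$ centres, and passing to reduced cycles costs at most one dimension per orthant.
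\end{proof}

\subsection{Joins}

To obtain cycles of higher dimension we take joins between two consecutive layers. This idea is due to Itenberg and Viro \cite{IV}, and Arnal \cite{Ar} developed it into a general recursion. We prove the simple version that we need.

\begin{prop}\label{join}
Let $n\ge2$, let $E$ be a positive multiple of $4$, and put $G=E+4$. For $1\le a\le n-1$, let $\tau_a$ and $\tau_a'$ be signed triangulations of $[0,E]^a$. For every $N\ge1$, the slab $[0,NG]^n\times[0,1]$ has a signed triangulation $\tau$ such that, for all $p,p'\geq0$,
$$z_{p+p'+1}(\tau)\ge (N-1)^n\sum_{a=1}^{n-1}\binom na z_p(\tau_a)\,z_{p'}(\tau'_{n-a}).$$
\end{prop}

\begin{proof}
Consider the subdivision of the slab defined by the function $(x,x_{n+1})\mapsto|x|^2$ on the union of
$$\{0,G,2G,\dots,NG\}^n\times\{0\}$$
and
$$\{0,\tfrac G2,\tfrac{3G}2,\dots,NG-\tfrac G2,NG\}^n\times\{1\}.$$
Let $\xi\in(\frac G2\Z)^n$ be interior to $[0,NG]^n$. Put $I=\{i:\xi_i\notin G\Z\}$ and $a=|I|$, and suppose that $1\le a\le n-1$. Each such set $I$ arises from at least $(N-1)^n$ points $\xi$.

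The points of the bottom layer nearest to $(\xi,0)$ are the vertices of a cube $F$ of side $G$, centred at $(\xi,0)$ and parallel to the coordinate directions in $I$. Likewise the top layer contains a cube $F'$ of side $G$, centred at $(\xi,1)$ and parallel to the directions in $I^c=\{1,\dots,n\}\setminus I$. Their convex hull is the join $F*F'$. It is an $(n+1)$-dimensional cell, given by an affine function of the form $2\langle\xi,x\rangle+\alpha x_{n+1}+\beta$. Different points $\xi$ give different cubes $F$ and different cubes $F'$.

Place a copy of $\tau_a$ in the concentric cube of side $E$ inside $F$, and a copy of $\tau'_{n-a}$ in the concentric cube of side $E$ inside $F'$. The first $n$ coordinates of the vertices of these cubes are even. By Lemma \ref{insert}, one convex triangulation $\tau$ refines the subdivision and contains all the copies. We give the remaining vertices arbitrary signs.

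The cell $F*F'$ has no integer point outside $F\cup F'$, and each of its other points lies on a unique segment from $F$ to $F'$. Hence its triangulation is the join of those of $F$ and $F'$. In particular it contains $\tau_a*\tau'_{n-a}$.

In an orthant $\e$ with $\e_{n+1}=1$, the two factors carry their signs in the orthants $\e_I$ and $\e_{I^c}$. The join of two isolated simplices is isolated, and the join of two reduced cycles is a reduced cycle. We obtain an injection
$$Z_{p,\e_I}(\tau_a)\otimes Z_{p',\e_{I^c}}(\tau'_{n-a})\longrightarrow Z_{p+p'+1,\e}(\tau_a*\tau'_{n-a}).$$
Summing over $\e$ gives $z_{p+p'+1}(\tau_a*\tau'_{n-a})\ge z_p(\tau_a)z_{p'}(\tau'_{n-a})$. Property (b) of Subsection \ref{isolated} completes the proof.
\end{proof}

\section{Asymptotics of Betti numbers}

\subsection{Asymptotic densities}

The existence of the limits $T\zeta_{p,n}$ and $T\delta_{p,n}$ is due to Bihan \cite{Bi}. We do not rely on it: our upper bounds hold for the upper limits, and our lower bounds for the lower limits. We do borrow his idea of placing many copies of one triangulation in a large polytope.

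Let $Q$ be a polytope containing in its interior an $n$-dimensional polytope with a signed triangulation $\tau$. Lemma \ref{insert} and properties (b) and (c) give the following.
\begin{quote}
$(*)$ If a convex subdivision of a polytope $P$ has $N$ cells which are images of $Q$ under even maps, then $P$ has a signed triangulation with $z_p\ge Nz_p(\tau)$.
\end{quote}

For even $E>0$, let $z_{p,n}(E)$ be the maximum of $z_p$ over the signed triangulations of $[0,E]^n$. Such a triangulation has $O(E^n)$ simplices, so the number
$$\gamma_{p,n}=\sup_E\frac{z_{p,n}(E)}{(E+4)^n}$$
is finite.

\begin{prop}\label{density}
The ratio $z_{p,n}(E)/E^n$ tends to $\gamma_{p,n}$ as $E\to\infty$. As $m\to\infty$, the simplex $T_m^n$ has signed triangulations with $z_p\ge(\gamma_{p,n}-o(1))\,m^n/n!$. Consequently
$$T\zeta_{p,n}\ge\frac{\gamma_{p,n}}{n!}.$$
\end{prop}

\begin{proof}
Fix an even $E_0$. The cube $Q=[0,E_0+4]^n$ contains $(2,\dots,2)+[0,E_0]^n$ in its interior. Let $P$ be $[0,E]^n$ or $T_m^n$. The hyperplanes $x_i\in(E_0+4)\Z$ cut $P$ into polytopes with integer vertices. As $P$ grows, $(1-o(1))\vol P/\vol Q$ of them are even translates of $Q$. Applying $(*)$ and taking the supremum over $E_0$ gives the first two assertions. The last one follows from property (a) and Proposition \ref{formula}.
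\end{proof}

Suppose that arbitrarily large cubes $[0,E]^n$, with $E$ even, have convex subdivisions into images of $Q$ under even maps. Then $(*)$ and Proposition \ref{density} give
\begin{equation}\label{pack}
\gamma_{p,n}\ge\frac{z_p(\tau)}{\vol Q}.
\end{equation}

\subsection{Upper bounds}

\begin{thm}\label{upper}
For $0\le p\le n-1$,
\begin{equation}\label{up1}
T\zeta_{p,n}\le 2^{n-1-p}\,(a_{0,n}+\dots+a_{p,n}).
\end{equation}
If $3p+4\le n$, then also
\begin{equation}\label{up2}
T\zeta_{p,n}\le\exp\Big(-\frac{3(n-3p-4)^2}{8n}\Big).
\end{equation}
\end{thm}

For $p=0$, inequality (\ref{up1}) is that of Itenberg and Shustin \cite{IS}, and Lemma \ref{morse} below is a combinatorial form of their count of critical points. We combine it with the standard decomposition of the Ehrhart series along a shelling, which goes back to Stanley \cite{St}.

Let $\tau$ be a signed triangulation of $T_m^n$. We identify simplices with their sets of vertices. Since $\tau$ is convex, it is shellable \cite[Section 9.5]{DRS}. This means that its $n$-simplices can be ordered as $\sigma_1,\sigma_2,\dots$ so that the faces of $\sigma_j$ lying in no earlier simplex are exactly those containing a certain subset $R_j\subset\sigma_j$. Here $R_1=\emptyset$. For a vertex $v$ put $\hat v=(1,v)\in\Z^{n+1}$, and let
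$$C_j=\Big\{\rho\subset\sigma_j:\ \sum_{v\in\rho}\hat v\in(2\Z)^{n+1}\Big\}.$$
This is a vector space over $\Z/2$ for the symmetric difference. All its elements have even cardinality.

\begin{lem}\label{morse}
One has
$$\sum_\e\big(\tilde b_p(K_\e^+)+\tilde b_p(K_\e^-)\big)\le\sum_{j:\,|R_j|=p+1}|C_j|.$$
\end{lem}

\begin{proof}
Let $K$ be the subcomplex induced on a set $W$ of vertices, and filter its augmented chain complex by the shelling. The $j$-th quotient has as a basis the sets $\rho$ with $R_j\subset\rho\subset\sigma_j\cap W$. It is acyclic unless $\sigma_j\cap W=R_j$, in which case it has a single generator, of degree $|R_j|-1$. So $\tilde b_p(K)$ is at most the number of $j$ with $|R_j|=p+1$ and $\sigma_j\cap W=R_j$.

The complexes $K_\e^\pm$ correspond to the sets $W=\{v:\ \e_0\,\e^vs(v)=-1\}$, where $(\e_0,\e)\in\{\pm1\}^{n+1}$. For fixed $j$, the condition $\sigma_j\cap W=R_j$ is a square system of affine equations over $\Z/2$ in $(\e_0,\e)$. The rows of its matrix are the $\hat v$ with $v\in\sigma_j$, and $C_j$ is the kernel of the transposed matrix. Hence the system has either $0$ or $|C_j|$ solutions.
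\end{proof}

For $\rho\in C_j$ put
$$d_j(\rho)=\tfrac12|\rho|+|R_j\setminus\rho| .$$
Let $h_k^*$ be the number of elements of $\{0,\dots,m-1\}^{n+1}$ whose coordinates have sum $km$. Then $h_0^*=1$ and $h^*_k=0$ for $k>n$. Forgetting the last coordinate shows that
\begin{equation}\label{hstar}
h_k^*=a_{k-1,n}\,m^n+O(m^{n-1})\qquad(1\le k\le n).
\end{equation}

\begin{lem}\label{ehrhart}
There are at most $h_k^*$ pairs $(j,\rho)$ with $\rho\in C_j$ and $d_j(\rho)=k$.
\end{lem}

\begin{proof}
The integer points of $lT_m^n$ correspond to the monomials of degree $lm$ in $n+1$ variables. Reducing the exponents modulo $m$ gives
$$\sum_{l\ge0}|lT_m^n\cap\Z^n|\,x^l=\frac{\sum_kh_k^*x^k}{(1-x)^{n+1}}.$$
On the other hand, the cone over $\{1\}\times T_m^n$ is the disjoint union over $j$ of the sets of points $\sum_{v\in\sigma_j}c_v\hat v$ with $c_v>0$ for $v\in R_j$ and $c_v\ge0$ for $v\notin R_j$. Call an integer point of the $j$-th set a \emph{box point} if $c_v\in(0,1]$ for $v\in R_j$ and $c_v\in[0,1)$ otherwise. Each integer point of this set is, in a unique way, the sum of a box point and a nonnegative integer combination of the $\hat v$. So $h_k^*$ is the total number of box points with first coordinate $k$. The points
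$$\frac12\sum_{v\in\rho}\hat v+\sum_{v\in R_j\setminus\rho}\hat v\qquad(\rho\in C_j)$$
are distinct box points, with first coordinate $d_j(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By Proposition \ref{formula} and Lemma \ref{morse}, it suffices to bound the sum $\Sigma$ of the $|C_j|$ over those $j$ with $|R_j|=p+1$.

For each such $j$, choose $v_j\in\sigma_j\setminus R_j$. The elements of $C_j$ contained in $R_j\cup\{v_j\}$ form a subspace of codimension at most $n-1-p$. Such an element $\rho$ has even cardinality and at most one point outside $R_j$. Hence $|\rho\setminus R_j|\le|\rho\cap R_j|$, that is, $d_j(\rho)\le p+1$. Lemma \ref{ehrhart} gives
$$\Sigma\le2^{n-1-p}(h_0^*+\dots+h_{p+1}^*),$$
and (\ref{up1}) follows from (\ref{hstar}).

Next, a vertex of $\sigma_j$ belongs either to no element of $C_j$ or to exactly half of them. So the mean of $d_j$ on $C_j$ is at most $\mu=p+1+(n-p)/4$. For $x\ge0$, Jensen's inequality gives $|C_j|\,e^{-x\mu}\le\sum_{\rho\in C_j}e^{-xd_j(\rho)}$. By Lemma \ref{ehrhart}, $\Sigma\le e^{x\mu}\sum_kh_k^*e^{-xk}$. Therefore
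$$T\zeta_{p,n}\le e^{x\mu}\sum_{k=1}^na_{k-1,n}e^{-xk}
\le e^{x\mu}\Big(\int_0^1e^{-xy}\,dy\Big)^n
\le\exp\Big(x\mu-\frac{nx}2+\frac{nx^2}{24}\Big),$$
where the last step uses $\sinh y\le ye^{y^2/6}$ for $y\geq0$. Since $n/2-\mu=(n-3p-4)/4$, the choice $x=3(n-3p-4)/n$ gives (\ref{up2}).
\end{proof}

\subsection{The number of connected components}

\begin{thm}\label{main}
There are absolute constants $C,\kappa>0$ such that, for every $n\geq1$, each of the three numbers
$$\frac{\gamma_{0,n}}{n!},\qquad T\zeta_{0,n},\qquad \frac{T\delta_{0,n}}{2^n}$$
lies between $\big(1-Ce^{-\kappa\sqrt n}\big)\dfrac{2^{n-1}}{n!}$ and $\dfrac{2^{n-1}}{n!}$.
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{chain}
\frac{\gamma_{0,n}}{n!}\le\frac{T\delta_{0,n}}{2^n}\le T\zeta_{0,n}\le\frac{2^{n-1}}{n!}.
\end{equation}
Take a signed triangulation of $T_{2k}^n$ given by Proposition \ref{density}, with $T$-polynomial $f_t$. By Theorem \ref{viro}, a vertex isolated in an orthant gives a compact component of $\{f_t\le0\}$ inside that orthant. It therefore gives a component of the real part of the double covering $U^2=-f_t$. As $-f_t$ is also a $T$-polynomial, the first inequality follows. The second one holds because $b_0(\R Y_{2k}^n)\le b_0(\R X_{2k}^n)+2$ for a double covering branched along $X_{2k}^n$. The third one is (\ref{up1}).

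It remains to bound $\gamma_{0,n}$ from below. By increasing $C$, we may assume that $n$ is large. Put $q=\lfloor\sqrt n\rfloor-1$ and $r=n-q$, so that $q\geq20$ and $r\ge q^2$. With $M=2^{q+1}$ and $M'=M+2q+2$, the polytope
$$Q=T_{M'}^q\times[0,D+4]^r$$
contains $(2,\dots,2)+B$ in its interior. If $E$ is a multiple of $M'(D+4)$, the hyperplanes
$$u_i\in M'\Z,\qquad u_i-u_j\in M'\Z\quad(i\neq j),\qquad y_t\in(D+4)\Z$$
cut $[0,E]^n$ into images of $Q$ under even maps. Indeed, in the $u$ variables they give the standard primitive triangulation dilated by the even number $M'$. By (\ref{pack}) and Proposition \ref{block},
$$\gamma_{0,n}\ge\frac{q!\,\big(2^{n-1}N_q(D-2M)^r-2^n\big)}{(M')^q\,(D+4)^r}.$$
Letting $D\to\infty$, we obtain
$$\gamma_{0,n}\ge2^{n-1}\cdot\frac{q!\,N_q}{M^q}\cdot\Big(\frac M{M'}\Big)^q .$$
The last factor is at least $1-q(2q+2)/2^{q+1}$, and the middle factor is $1-O(qe^{-q/200})$ by Lemma \ref{count}. Together with (\ref{chain}), this proves the theorem.
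\end{proof}

\subsection{The other Betti numbers}

\begin{lem}\label{rec}
For $p,p'\ge0$ and $n\ge2$,
$$\gamma_{p+p'+1,n+1}\ge\frac14\sum_{a=1}^{n-1}\binom na\gamma_{p,a}\,\gamma_{p',n-a}.$$
\end{lem}

\begin{proof}
Apply Proposition \ref{join} to triangulations attaining $z_{p,a}(E)$ and $z_{p',a}(E)$. After translation by $(2,\dots,2)$, the slab lies in the interior of $Q=[0,NG+4]^n\times[0,4]$. Use (\ref{pack}), let $N\to\infty$, and then let $E\to\infty$.
\end{proof}

\begin{thm}\label{allp}
There is an absolute constant $c>0$ such that, for all $n\ge1$ and $0\le p\le(n-1)/2$,
$$c^{p+1}\,\frac{(2p+2)^n}{n!}\le T\zeta_{p,n}\le2^{-(p+1)}\,\frac{(2p+2)^n}{n!}.$$
\end{thm}

\begin{proof}
The sum $a_{0,n}+\dots+a_{p,n}$ is the volume of a subset of $T_{p+1}^n$, so it is at most $(p+1)^n/n!$. The upper bound thus follows from (\ref{up1}).

For the lower bound, note first that $\gamma_{0,n}>0$ for every $n\ge1$. Indeed, cut $[0,4]\times[0,2]^{n-1}$ into two cubes of side $2$, and treat their midpoints as the centres in the proof of Proposition \ref{block}. This gives two isolated vertices in the positive orthant, so $z_0\ge1$, and (\ref{pack}) applies. Together with Theorem \ref{main}, this provides a constant $c_1>0$ such that
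\begin{equation}\label{base}
\gamma_{0,n}\ge32\,c_1\,2^n\qquad\text{for all } n\ge1.
\end{equation}

Let $S(N,k)$ be the number of surjections from a set of $N$ elements onto a set of $k$ elements. We claim that
\begin{equation}\label{claim}
\gamma_{k-1,\,N+k-1}\ge32\,c_1^k\,k!\;2^{N+k-1}\,S(N,k)\qquad(N\ge k\ge1).
\end{equation}
For $k=1$ this is (\ref{base}). For $k\ge2$ we argue by induction, writing $k=k'+k''$ with $k'=\lfloor k/2\rfloor$. Apply Lemma \ref{rec} with $p=k'-1$, $p'=k''-1$ and $n=N+k-2$. Keep the terms $a=N'+k'-1$ with $k'\le N'\le N-k''$. We have
$$\binom{N+k-2}{N'+k'-1}\ge\binom N{N'}\binom{k-2}{k'-1}$$
and
$$\sum_{N'}\binom N{N'}S(N',k')\,S(N-N',k'')=S(N,k).$$
Hence the left side of (\ref{claim}) is at least
$$\frac{32^2}{4}\,c_1^k\,k'!\,k''!\binom{k-2}{k'-1}2^{N+k-2}S(N,k),$$
which equals $128\,k'k''\,(k-2)!\;c_1^k\,2^{N+k-1}S(N,k)$. Since $4k'k''\ge k(k-1)$, the claim follows.

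Now let $k=p+1$ and $N=n-p$. The hypothesis on $p$ says that $N\ge k$. Counting the maps which are bijective on $k$ chosen elements gives $S(N,k)\ge k!\,k^{N-k}$. With $k!\ge(k/e)^k$, inequality (\ref{claim}) yields
$$\gamma_{p,n}\ge c_1^k\,2^n\,(k!)^2\,k^{n-2k+1}\ge(c_1/e^2)^k\,(2k)^n.$$
Proposition \ref{density} gives the lower bound, with $c=c_1/e^2$.
\end{proof}

\begin{cor}\label{hodge}
For $0\le p\le(n-1)/2$,
$$c^{p+1}\,2^n\le\frac{T\zeta_{p,n}}{a_{p,n}}\le(p+1)\,2^{n-1-p}.$$
In particular, for $p=p(n)$ in this range, $(T\zeta_{p,n}/a_{p,n})^{1/n}$ tends to $2$ if and only if $p=o(n)$.
\end{cor}

\begin{proof}
The lower bound follows from Theorem \ref{allp} and $a_{p,n}\le(p+1)^n/n!$. The numbers $n!\,a_{i,n}$, $0\le i\le n-1$, are the Eulerian numbers, which form a symmetric unimodal sequence. So $a_{i,n}\le a_{p,n}$ for $i\le p$, and the upper bound follows from (\ref{up1}).
\end{proof}

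\medskip
\noindent{\bf Concluding remarks.}
\medskip

{\bf 1.} Theorem \ref{main} says that inequality (\ref{up1}) is asymptotically an equality for $p=0$. We do not know whether the same holds for each fixed $p\ge1$, that is, whether $T\zeta_{p,n}\sim2^{n-1-p}a_{p,n}$. Nor do we know whether the threshold $n/3$ in (\ref{up2}) is optimal.
\medskip

{\bf 2.} The frame requires a large dimension, and the exact value of $T\zeta_{0,n}$ remains open for every fixed $n\ge3$. For unrestricted hypersurfaces Bihan \cite{Bi} proved that $\zeta_{0,n}\ge2^{1-n}$. The factorial decay found here is therefore a feature of combinatorial patchworking, and Harnack's problem for all real hypersurfaces requires other constructions.

\end{document}
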